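\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Labeling Digraphs for Reachability with $n/4+\Oh(1)$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits each node of an $n$-node directed graph must carry so that the existence of a path from $u$ to $v$ can be decided from the bits of $u$ and $v$ alone. Counting shows that $n/4-\Oh(1)$ bits are necessary. Dulęba, Gawrychowski and Janczewski achieved $n/3+o(n)$ bits. Bonamy, Esperet, Groenland and Scott lowered this to $n/4+\Oh(n^{3/4}\log^2 n)$, or to $n/4+\Oh(n(\log\log n)^2/\log^{1/4}n)$ if queries must take constant time. We construct labels of $n/4+\Oh(1)$ bits, which is optimal up to an additive constant. They are computed in deterministic polynomial time and decoded in constant time. As a consequence, every poset can be stored in $n^2/4+\Oh(n)$ bits with constant-time comparisons, and comparability graphs have induced universal graphs with $\Oh(2^{n/4})$ nodes.
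\end{abstract}

\section{Introduction}

In a labeling scheme, a graph is represented by binary strings attached to its nodes. An encoder, which sees the entire graph, chooses these labels. A decoder then has to answer a query about two nodes while seeing only their two labels. The size of the scheme is the length of the longest label. Besides a small size, one asks for a polynomial-time encoder and a constant-time decoder.

For adjacency queries, such schemes are equivalent to induced universal graphs~\cite{KNR}, and the basic dense families are well understood. Moon~\cite{Moon} gave labels of $n/2+\Oh(\log n)$ bits for undirected graphs. Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} obtained $n/2+\Oh(1)$ bits, as well as $n+\Oh(1)$ bits for directed graphs and $n/4+\Oh(1)$ bits for bipartite graphs. Alon~\cite{Alon} then determined the sizes of the corresponding universal graphs asymptotically.

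\paragraph{Posets.}
Once strongly connected components are contracted, reachability is a partial order. Kleitman and Rothschild~\cite{KR} showed that there are $2^{n^2/4+3n/2+\Oh(\log n)}$ partial orders on $n$ elements. Almost all of them have three levels, with about half of the elements in the middle one. Munro and Nicholson~\cite{MN} matched the leading term with a centralised data structure of $n^2/4+\Oh(n^2\log\log n/\log n)$ bits and constant query time.

\paragraph{Reachability labels.}
Dulęba, Gawrychowski and Janczewski~\cite{DGJ} distributed that structure among the nodes, obtaining a scheme of size $n/3+o(n)$ with constant-time decoding. The best bounds known to us are due to Bonamy, Esperet, Groenland and Scott.

\begin{theorem}[\cite{BEGS}]\label{th_begs}
Directed graphs on $n$ nodes have a reachability labeling scheme of size $n/4+\Oh(n^{3/4}\log^2 n)$. They also have one of size $n/4+\Oh(n(\log\log n)^2/\log^{1/4}n)$ with a polynomial-time encoder and a constant-time decoder.
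\end{theorem}

In the other direction, the $2^{\floor{n^2/4}}$ graphs whose edges all lead from one fixed half of the nodes to the other have different reachability relations. A scheme of size $L$ produces fewer than $2^{(L+1)n}$ sequences of labels, so $L\ge n/4-2$.

\paragraph{Our result.}
We replace both lower-order terms of Theorem~\ref{th_begs} by a constant.

\begin{restatable}{theorem}{mainresult}\label{th_main}
Directed graphs on $n$ nodes have a reachability labeling scheme of size $n/4+\Oh(1)$, with a deterministic polynomial-time encoder and a constant-time decoder.
\end{restatable}

\noindent Concatenating the labels also reduces the lower-order term of Munro and Nicholson to $\Oh(n)$; see Theorem~\ref{th_cor}.

\paragraph{Overview of our approach.}
The proof is a stability argument. We first try a coarse encoding, which wastes a small linear number of bits per node. If its labels are longer than $n/4$, then the poset must resemble a typical one. More precisely, its nodes can be placed on five levels so that, apart from a few \emph{defects} at every node, the order is described by a bipartite graph between the odd and the even levels.

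This bipartite graph may need all of the $n/4$ bits, so the defects have to pay for themselves. They do, because each defect restricts the bipartite graph. Either one of its endpoints has very few neighbours, or every node of the opposite side sees its two endpoints in one of only three possible ways instead of four. We cover the defects by \emph{exceptional} nodes, each of which saves more bits than it takes to list its defects.

If there are many exceptional nodes, or the sides are unbalanced, the savings also cover $\Oh(\log n)$ bits of bookkeeping per label. Otherwise we select a \emph{core}, whose size depends only on $n$ and whose nodes store no parameters of the graph. An entry between two core nodes is the exclusive or of one bit from each label. This lets the encoder shift load between the sides without telling the decoder.

Several ingredients come from earlier work. Bonamy et al.~\cite{BEGS} store explicitly only the pairs of intermediate density in a regular partition, and bound their number by Tur\'an's theorem. Our coarse encoding does the same, with a weak partition in the style of Frieze and Kannan~\cite{FK}. Round-robin spreading, and paying for identifiers by sorting and run-length encoding, are due to Alstrup et al.~\cite{AKTZ}, whose bipartite scheme is the model for our last step. That misplaced edges reduce the number of choices for the other edges is a familiar theme in asymptotic enumeration~\cite{KR,EKR}. Our contribution is the stability statement for labels (Theorem~\ref{th_level}) and an encoding that turns these savings into shorter labels while losing only $\Oh(1)$ bits.

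\section{Preliminaries}

Logarithms are binary. Different nodes must receive different labels, and every node reaches itself. The decoder is a single program for all $n$. It runs on a Word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bitwise operations, including finding the most significant bit (see~\cite{FW}). As in~\cite{AKTZ}, it knows $n$. Knowing the label length would be enough: our labels can be padded to exactly $\floor{n/4}+C$ bits for a constant $C$, two of which hold $n\bmod 4$.

The usual reduction to acyclic graphs (DAGs) adds $\Oh(\log n)$ bits, so we need a more careful one.

\begin{lemma}\label{lem_dag}
If Theorem~\ref{th_main} holds for DAGs, then it holds for all directed graphs.
\end{lemma}

\begin{proof}
Let the graph have $n-d$ strongly connected components. Each of them has at most $d+1$ nodes. Label the DAG of components. A node stores $d+1$, its rank within its component, and the label of the component. For the two numbers we use the Elias code, which writes $j\ge1$ as $\floor{\log j}$ zeros followed by $j$ in binary, and is parsed in constant time. The total length is at most $(n-d)/4+4\log(d+1)+\Oh(1)\le n/4+\Oh(1)$. The decoder computes $n-d$ and runs the decoder for DAGs on the two component labels.
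\end{proof}

From now on we fix a DAG with node set $V$, where $n=|V|$ is sufficiently large. We write $x\prec y$ if $x\ne y$ and $x$ reaches $y$, and set $U(v)=\{y:v\prec y\}$ and $D(v)=\{x:x\prec v\}$. Each label will start with a unique identifier from $\{0,\dots,n-1\}$, so it suffices to decide $u\prec v$ for $u\neq v$.

A \emph{run} of a binary string is a maximal interval of equal bits.

\begin{lemma}\label{lem_runs}
There is a constant $c$ such that a binary string of length at most $n$ with at most $t$ runs, $t\ge 1$, can be stored in at most $c\sqrt{nt}$ bits with constant-time access to each of its bits.
\end{lemma}

\begin{proof}
We may assume $t\le n$. Cut the string into at most $\sqrt{nt}+1$ blocks of length $\ceil{\sqrt{n/t}\,}$. For each block store its first bit and a flag saying whether it is non-constant. Store the at most $t$ non-constant blocks verbatim, in order. To locate one of them we have to count the set flags before it. For this, split the flags into groups of $\ceil{(\log n)/3}$, store the count before each group, and store a table giving the number of ones in every string of that length. The counts take $\Oh(\sqrt{nt}+\log n)$ bits, the table $\Oh(n^{1/3}\log n)$ bits, and the parameters and offsets $\Oh(\log n)$ bits.
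\end{proof}

In particular, a node $x$ can \emph{list} a set of ordered pairs of the forms $(x,y)$ and $(y,x)$, involving at most $t$ nodes $y$, in $2c\sqrt{n(2t+1)}$ bits. It stores two characteristic vectors indexed by identifiers. Membership is tested in constant time, and the bound holds for any assignment of identifiers.

\section{Storing bipartite graphs}

Let $P$ and $Q$ be disjoint sets of nodes and $M$ a binary matrix indexed by $P\times Q$. Suppose that every node of $Q$ has a level in $\{0,\dots,4\}$. A set $K\subseteq P$ of at most six nodes is a \emph{bundle} if, for each level, the vectors $(M(x,y))_{x\in K}$ take at most $32$ values as $y$ ranges over the nodes of $Q$ on that level. We call $P$ \emph{bundled} if it comes with a partition into at most $|P|/6+2$ bundles.

The first part of the next lemma, which does not involve levels, is the spreading lemma of~\cite{AKTZ}; see also~\cite{DGJ}. We refer to it as storing $P\times Q$ with \emph{share} $\varphi$.

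\begin{lemma}\label{lem_spread}
Let $\varphi\in[0,1]$ and fix any order of $Q$. The matrix $M$ can be stored as strings of a common length at most $\varphi|Q|+1$ at the nodes of $P$, and strings of a common length at most $(1-\varphi)|P|+1$ at the nodes of $Q$. If $P$ is bundled, the second bound can be replaced by $\frac56(1-\varphi)|P|+15$.

The entry $M(x,y)$ is computed in constant time from the two strings, the position of $y$ in $Q$, its level in the bundled case, and an $\Oh(\log n)$-bit \emph{descriptor} of $x$ that does not depend on $y$.
\end{lemma}

\begin{proof}
Consider a table with $p$ rows and $q\ge1$ columns, numbered from $0$, and let $g=q-\ceil{\varphi q}$. Row $i$ hands over $g$ cells: for $ig\le t<(i+1)g$, the cell $(i,t\bmod q)$ goes to slot $\floor{t/q}$ of column $t\bmod q$. No slot is used twice. Each row keeps $\ceil{\varphi q}$ cells, and each column needs $\ceil{pg/q}\le(1-\varphi)p+1$ slots. To find the cell $(i,j)$, compute $\delta=(j-ig)\bmod q$. If $\delta<g$, the cell is in slot $\floor{(ig+\delta)/q}$ of column $j$. Otherwise row $i$ keeps it at position $\delta-g$. Taking the nodes of $P$ as rows proves the first claim.

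For the second claim take the bundles as rows. Each bundle has five codebooks, one per level, that enumerate its at most $32$ vectors. A cell kept by a row costs one bit at each member of the bundle. A cell handed to a column $y$ is stored as a five-bit index into the codebook for the level of $y$. So $y$ stores at most $5((1-\varphi)(|P|/6+2)+1)\le\frac56(1-\varphi)|P|+15$ bits.

The descriptor consists of $q$, $g$ and the row number. In the bundled case it also has the position of $x$ in its bundle and the codebooks, which take $\Oh(1)$ bits.
\end{proof}

In Lemma~\ref{lem_spread} the decoder has to be told the share. For a square matrix this can be avoided.

\begin{lemma}\label{lem_xor}
Let $|P|=|Q|=h$, with both sets numbered from $0$. Suppose that each node of $P$ is given a \emph{payload} of $\lambda$ bits and each node of $Q$ a payload of $\lambda'$ bits. Let $\tau\ge\lambda,\lambda'$ be an integer with $2\tau\ge h+\lambda+\lambda'$. Then every node $v$ can be given a $\tau$-bit table $T_v$ ending with its payload, so that $M(x,y)$ is computed in constant time from $T_x$, $T_y$, the numbers of $x$ and $y$, and the values $h$ and $\tau$. The values $\lambda,\lambda'$ are not needed.
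\end{lemma}

\begin{proof}
Index the tables from $0$, and read positions beyond their end as zeros. For $x\in P$ numbered $i$ and $y\in Q$ numbered $j$, let $\delta=(j-i)\bmod h$. We require
\[
M(x,y)=T_x[\delta]\oplus T_y[h-1-\delta].
\]
Every table entry occurs in at most one of these equations. Moreover, $\delta<\tau-\lambda$ or $h-1-\delta<\tau-\lambda'$, since otherwise $h-1\ge2\tau-\lambda-\lambda'\ge h$. So each equation contains a table entry outside the payloads, and we set that entry to satisfy it.
\end{proof}

\section{DAG leveling}\label{sec_level}

Consider a function $\lev:V\to\{0,\dots,4\}$. A pair $\{x,y\}$ of distinct nodes with $\lev(x)\le\lev(y)$ is a \emph{defect} in each of the following cases:
\begin{itemize}
\item $\lev(y)=\lev(x)$, and $x$ and $y$ are comparable;
\item $\lev(y)=\lev(x)+1$ and $y\prec x$;
\item $\lev(y)\ge\lev(x)+2$ and $x\not\prec y$.
\end{itemize}
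The nodes on odd levels form one \emph{side}, and those on even levels form the other. We call $\lev$ an \emph{$\eps$-leveling} if the sizes of the sides differ by at most $\eps n$, levels $0$ and $4$ together have at most $\eps n$ nodes, and every node is in at most $\eps n$ defects.

\begin{theorem}\label{th_level}
Fix $0<\eps\le1/100$. For sufficiently large $n$, one can find in polynomial time either an $\eps$-leveling, or reachability labels of at most $n/4$ bits for a fixed constant-time decoder.
\end{theorem}

The rest of this section proves the theorem. Let $\eta$ be the eighth power of a small positive rational, and put
\[
\theta=\eta^5,\qquad\gamma=\theta^5,\qquad\kappa=\eta^{1/4},\qquad\sigma=5\eta^{1/8}.
\]
We take $\eta$ so small that $5\sigma\le\eps$ and that Lemma~\ref{lem_coarse} below applies. In this section, hidden constants depend on $\eta$ only where we write $\Oh_\eta$.

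\subsection{Partitioning the nodes}

Let $R(x,y)$ be $1$ if $x\prec y$, and $0$ otherwise. The \emph{cells} of a partition $\cP$ of $V$ are the products $P\times Q$ with $P,Q\in\cP$. Let $W_\cP(x,y)$ be the average of $R$ over the cell containing $(x,y)$. Let $\cP^v$ be obtained by splitting every part of $\cP$ according to $U(v)$, $D(v)$ and the rest. Expectations below are over independent uniformly random nodes.

Fix a topological order and cut it into $1/\gamma$ \emph{intervals} of at most $\ceil{\gamma n}$ nodes each. Start with this partition. While some node $v$ satisfies $\E[W_{\cP^v}^2]>\E[W_\cP^2]+\gamma^2$, replace $\cP$ by $\cP^v$. Since $0\le\E[W_\cP^2]\le1$, there are at most $\gamma^{-2}$ rounds, and the final partition $\cP$ has $\Oh_\eta(1)$ parts. Write $W=W_\cP$. For every node $v$ and every function $F:V\times V\to[0,1]$ we have
\begin{align}
\E[(R-W)F]&=0 &&\text{if $F$ is constant on the cells of $\cP$,}\label{eq_exact}\\
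|\E[(R-W)F]|&\le\gamma &&\text{if $F$ is constant on the cells of $\cP^v$.}\label{eq_approx}
\end{align}
The first line holds by the definition of $W$. In the second, the expectation equals $\E[(W_{\cP^v}-W)F]$. The bound then follows from the Cauchy--Schwarz inequality, because $\E[(W_{\cP^v}-W)^2]=\E[W_{\cP^v}^2]-\E[W^2]\le\gamma^2$.

Call $(x,y)$ an \emph{arc}, written $x\to y$, if $x$ lies in an earlier interval than $y$ and $\theta\le W(x,y)\le1-\theta$. Arcs are the pairs about which the partition leaves us in doubt. They form a union of cells, and they all go forward in the topological order. Call a triple $(x,y,z)$ \emph{bad} if at least two of $(x,y)$, $(y,z)$, $(x,z)$ are arcs and
\[
(x\to y\text{ or }x\prec y),\qquad(y\to z\text{ or }y\prec z),\qquad(x\to z\text{ or }x\not\prec z)
\]
all hold.

\begin{lemma}\label{lem_count}
The arcs have the following properties.
\begin{enumerate}
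\item[(a)] For every node $v$, each of the sets $U(v)\times(V\setminus U(v))$, $(V\setminus D(v))\times D(v)$ and $D(v)\times U(v)$ contains at most $\theta n^2$ arcs.
\item[(b)] There are at most $\theta n^3$ bad triples.
\item[(c)] At most $3\theta n^4$ quadruples satisfy $x\to y\to z\to w$ and $x\to w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By transitivity, $R=0$ on the first two sets and $R=1$ on the third. Hence $R-W$ does not change sign on any of them, and $|R-W|\ge\theta$ on arcs. Applying~\eqref{eq_approx} to the indicator of the set bounds the number of arcs by $\gamma n^2/\theta\le\theta n^2$.

(b) The product $R(x,y)R(y,z)(1-R(x,z))$ is identically zero. For fixed $x$, the function $(y,z)\mapsto R(x,y)(1-R(x,z))$ is constant on the cells of $\cP^x$. So~\eqref{eq_approx} gives
\begin{equation}\label{eq_one}
\E[R(x,y)W(y,z)(1-R(x,z))]\le\gamma.
\end{equation}
For fixed $z$, the function $(x,y)\mapsto W(y,z)(1-R(x,z))$ is constant on the cells of $\cP^z$. So
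\begin{equation}\label{eq_two}
\E[W(x,y)W(y,z)(1-R(x,z))]\le2\gamma.
\end{equation}
Consider the product $W(x,y)W(y,z)(1-W(x,z))$ and the three products obtained from it by replacing one $W$ with $R$. By~\eqref{eq_exact} all four have the same expectation, which is at most $2\gamma$ by~\eqref{eq_two}. On a bad triple one of the four is at least $\theta^3$. Thus there are at most $8\gamma n^3/\theta^3\le\theta n^3$ bad triples.

(c) By considering the two values of $R(x,z)$, we see that
\begin{multline*}
W(x,y)W(y,z)W(z,w)(1-R(x,w))\\
\le W(x,y)W(y,z)(1-R(x,z))+R(x,z)W(z,w)(1-R(x,w)).
\end{multline*}
By~\eqref{eq_one} and~\eqref{eq_two}, the left side has expectation at most $3\gamma$. By~\eqref{eq_exact}, this remains true after replacing $R(x,w)$ with $W(x,w)$. The resulting product is at least $\theta^4$ on each quadruple being counted, and $3\gamma/\theta^4=3\theta$.
\end{proof}

\subsection{The coarse encoding}

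Let $d=\ceil{(1/4-\eta)n}$. We try to assign every arc to one of its endpoints so that no node receives more than $d$ arcs. This is a bipartite matching problem between the arcs and $d$ copies of each node. By Hall's theorem, in polynomial time we find either such an assignment or a set $S$ of nodes spanning more than $d|S|$ arcs.

\begin{lemma}\label{lem_coarse}
If $\eta$ is smaller than a suitable absolute constant and the assignment exists, then we can construct reachability labels of at most $n/4$ bits with constant-time decoding.
\end{lemma}

\begin{proof}
Store $R$ on every cell $P\times Q$ of arcs by Lemma~\ref{lem_spread}. As the share, use the fraction of the arcs of this cell that are assigned to their endpoint in $P$. Up to an additive $\Oh_\eta(1)$, the number of bits this puts at a node is at most the average number of arcs assigned to the nodes of its part, which is at most $d$.

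For a pair $(x,y)$ of distinct nodes that is not an arc, guess that $x\prec y$ if and only if $W(x,y)>1-\theta$. At most $n\ceil{\gamma n}\le\theta n^2$ pairs lie within a single interval. Every other cell without arcs has $W<\theta$ or $W>1-\theta$; note that $W=0$ on cells going backwards. So the guess is wrong for at most $2\theta n^2$ pairs. We record them by a degree threshold, as in~\cite{DGJ}. A node is \emph{heavy} if it is in more than $\sqrt\theta\,n$ wrong pairs, so at most $4\sqrt\theta\,n$ nodes are heavy. A heavy node lists its wrong pairs with other heavy nodes, and any other node lists all its wrong pairs. Every wrong pair is listed, and each list takes $\Oh(\theta^{1/4}n)=\Oh(\eta^{5/4}n)$ bits.

Each node also stores its identifier, its part, its position in the part, and its descriptors and offsets. Finally, it stores a table saying for every cell whether it consists of arcs and, if not, what the guess is. The label length is at most
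\[
(1/4-\eta+\Oh(\eta^{5/4}))n+\Oh_\eta(\log n)\le n/4.
\]
The decoder looks up the cell of the query. It then either applies Lemma~\ref{lem_spread}, or returns the guess, negated if one of the two nodes lists the pair.
\end{proof}

\subsection{Finding the levels}

It remains to build an $\eps$-leveling from a set $S$ spanning more than $d|S|$ arcs. We first find three levels with few defects in total.

\begin{lemma}\label{lem_three}
In polynomial time we can partition $V$ into sets $Y_1,Y_2,Y_3$, possibly empty, such that:
\begin{enumerate}
\item[(a)] $|Y_2|$ and $|Y_1\cup Y_3|$ differ by at most $\sigma n$, and in particular both are at least $n/3$;
\item[(b)] at most $5\kappa n^2$ pairs of $(Y_1\times Y_2)\cup(Y_2\times Y_3)$ are not arcs;
\item[(c)] placing each $Y_i$ on level $i$ creates at most $\sigma^2n^2$ defects.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a standard averaging over neighbourhoods (see~\cite{EFPS}). View the arcs inside $S$ as an undirected graph. Its average degree exceeds $2d$, so $|S|\ge n/3$. Since arcs go forward, every triangle is a bad triple, and there are at most $\theta n^3$ triangles. Let $N(v)$ be the neighbourhood of $v$ in this graph and $t(v)$ the number of triangles through $v$. Exactly $\sum_{u\in N(v)}\deg(u)-2t(v)$ edges join $N(v)$ to $S\setminus N(v)$. The average of this number over $v\in S$ is at least
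\[
\frac{1}{|S|}\Bigl(\sum_{u\in S}\deg(u)^2-6\theta n^3\Bigr)\ge4d^2-18\theta n^2\ge(1/4-3\eta)n^2.
\]
Choose $v$ attaining at least the average, and consider the cut $(N(v),V\setminus N(v))$. The product of the sizes of its two sides is at least $(1/4-3\eta)n^2$. So these sizes differ by at most $\sqrt{12\eta}\,n\le\sigma n$. Moreover, at most $3\eta n^2$ pairs across the cut are not joined by an arc.

Next we count the paths $x\to y\to z\to w$ whose three arcs all cross the cut. Here $x$ precedes $w$ and lies on the opposite side. So either $x\to w$, or $\{x,w\}$ is one of the $3\eta n^2$ pairs above. By Lemma~\ref{lem_count}(c), there are at most $(3\theta+3\eta)n^4\le6\kappa^4n^4$ such paths.

Call a node \emph{mixed} if it has at least $\kappa n$ incoming and at least $\kappa n$ outgoing crossing arcs. A crossing arc between two mixed nodes is the middle arc of at least $\kappa^2n^2$ of the paths, so there are at most $6\kappa^2n^2$ such arcs. The product of the numbers of mixed nodes on the two sides is therefore at most $(6\kappa^2+3\eta)n^2\le9\kappa^2n^2$. Hence one side has at most $3\kappa n$ mixed nodes. Put a node of that side in $Y_1$ if it has fewer than $\kappa n$ incoming crossing arcs, and in $Y_3$ otherwise. Let $Y_2$ be the other side. This gives (a).

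Call the pairs counted in (b) \emph{missing}. At most $3\eta n^2\le\kappa n^2$ of them are joined by no arc. The others correspond to crossing arcs that enter $Y_1$ or leave $Y_3$. A non-mixed node of $Y_1\cup Y_3$ has fewer than $\kappa n$ such arcs, and the mixed ones have at most $3\kappa n^2$ in total. This gives (b).

A defect across the cut is a missing pair, because $x\to y$ excludes $y\prec x$. Now take a defect $\{x,x'\}$ within one side, together with any of the at least $n/3$ nodes $z$ of the other side. In at most $5\kappa n^3$ of these combinations, $z$ forms a missing pair with $x$ or $x'$. Each remaining combination yields a bad triple:
\begin{itemize}
\item if $x\prec x'$ are on the same level and $z$ is one level higher, then $(x,x',z)$ is bad;
\item if $x\prec x'$ are on the same level and $z$ is one level lower, then $(z,x,x')$ is bad;
\item if $x\in Y_1$, $x'\in Y_3$ and $x\not\prec x'$, then $(x,z,x')$ is bad.
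\end{itemize}
The triple determines the combination, as $z$ is its only node on that side. By Lemma~\ref{lem_count}(b), there are at most $3(5\kappa+\theta)n^2$ defects within the sides. The total is at most $25\kappa n^2=\sigma^2n^2$.
\end{proof}

Some nodes may still be in many defects. Each of them has a better level, although it may lie below $Y_1$ or above $Y_3$. This is the reason for allowing five levels.

\begin{lemma}\label{lem_move}
For every node $v$ there is a level in $\{0,\dots,4\}$ such that, if $v$ alone is moved there, it is in at most $4\sigma n$ defects.
\end{lemma}

\begin{proof}
Write $U=U(v)$ and $D=D(v)$. Call a set \emph{large} if it has more than $\sigma n$ nodes, and \emph{small} otherwise. Let $i\in\{1,2\}$. By Lemma~\ref{lem_three}(b), more than $(\sigma^2-5\kappa)n^2\ge\theta n^2$ arcs lead from any large subset of $Y_i$ to any large subset of $Y_{i+1}$. So Lemma~\ref{lem_count}(a) gives three rules:
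\begin{enumerate}
\item[(i)] if $Y_i\cap U$ is large, then $Y_{i+1}\setminus U$ is small;
\item[(ii)] if $Y_{i+1}\cap D$ is large, then $Y_i\setminus D$ is small;
\item[(iii)] $Y_i\cap D$ and $Y_{i+1}\cap U$ are not both large.
\end{enumerate}
Thus, if $Y_2\cap U$ is large, then $Y_3\setminus U$ and $Y_1\cap D$ are small. If $Y_2\cap D$ is large, then $Y_1\setminus D$ and $Y_3\cap U$ are small. These cannot both happen, since $|Y_1\cup Y_3|>4\sigma n$. Also, since $|Y_2|>2\sigma n$, a large $Y_1\cap U$ forces a large $Y_2\cap U$, and a large $Y_3\cap D$ forces a large $Y_2\cap D$.

Choose the level by the first applicable row of the table. The last column covers all nodes that then form a defect with $v$.
\begin{center}
\begin{tabular}{lcl}
condition & level & nodes forming a defect with $v$\\\hline
$Y_1\cap U$ large & $0$ & $Y_1\cap D,\quad Y_2\setminus U,\quad Y_3\setminus U$\\
$Y_3\cap D$ large & $4$ & $Y_3\cap U,\quad Y_2\setminus D,\quad Y_1\setminus D$\\
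$Y_2\cap U$ large & $1$ & $Y_1\cap U,\quad Y_1\cap D,\quad Y_2\cap D,\quad Y_3\setminus U$\\
$Y_2\cap D$ large & $3$ & $Y_3\cap D,\quad Y_3\cap U,\quad Y_2\cap U,\quad Y_1\setminus D$\\
otherwise & $2$ & $Y_1\cap U,\quad Y_3\cap D,\quad Y_2\cap U,\quad Y_2\cap D$
\end{tabular}
\end{center}
Each set in the chosen row is small, either by the rules and their consequences above or because an earlier row did not apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_level}]
If the assignment of arcs exists, use Lemma~\ref{lem_coarse}. Otherwise start from the levels of Lemma~\ref{lem_three}. At most $2\sigma^2n^2/(4\sigma n)=\sigma n/2$ nodes are in more than $4\sigma n$ defects. Move all of them simultaneously to the levels given by Lemma~\ref{lem_move}. Now every node forms at most $4\sigma n$ defects with unmoved nodes and at most $\sigma n/2$ with moved ones. Levels $0$ and $4$ contain only moved nodes, and the sizes of the sides differ by at most $2\sigma n$. As $5\sigma\le\eps$, this is an $\eps$-leveling.
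\end{proof}

\section{Leveled DAG labeling}\label{sec_label}

Fix a rational $0<\eps\le1/100$ with $2c\sqrt{7\eps}\le1/300$, where $c$ is the constant of Lemma~\ref{lem_runs}. In this section we are given an $\eps$-leveling with sides $A$ and $B$. Their sizes $a$ and $b$ lie in $[0.495n,0.505n]$.

\subsection{Bundle decomposition}

A \emph{link} is a pair $\{x,y\}$ with $\lev(y)=\lev(x)+1$ and $x\prec y$. A node is \emph{thin} if it is in at most $2\eps n$ links.

\begin{lemma}\label{lem_thin}
Every defect between $A$ and $B$ has a thin endpoint.
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be such a defect, with $\lev(y)-\lev(x)\in\{1,3\}$. Then $\lev(x)\le1$ or $\lev(y)\ge3$. Reversing both the order and the levels preserves all definitions, so we may assume $\lev(x)\le1$. Then $x$ has at most $\eps n$ links going down, because they all end on level $0$.

Consider a link $x\prec z$ going up. If $\lev(y)=\lev(x)+1$, then $y\prec x\prec z$, and $y$ and $z$ are on the same level. If $\lev(y)=\lev(x)+3$, then $x\not\prec y$ implies $z\not\prec y$, while $\lev(y)=\lev(z)+2$. In both cases $\{y,z\}$ is a defect. So there are at most $\eps n$ such nodes $z$, and $x$ is thin.
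\end{proof}

Greedily choose a maximal family of disjoint defects among the nodes that are not thin. By Lemma~\ref{lem_thin}, each of these \emph{matched pairs} lies within one side. A node is \emph{exceptional} if it is thin or belongs to a matched pair. By maximality, every defect has an exceptional endpoint. Let $m$ be the number of exceptional nodes; it may be as large as $n$.

For $x$ and $y$ on opposite sides, let $M(x,y)=M(y,x)$ be $1$ if $\{x,y\}$ is a link with no thin endpoint, and $0$ otherwise.

\begin{lemma}\label{lem_bundle}
The exceptional nodes of either side can be bundled with respect to $M$ and the whole opposite side.
\end{lemma}

\begin{proof}
Let $\{x,x'\}$ be a matched pair, and let $z$ range over one level $i$ of the opposite side. We claim that $(M(x,z),M(x',z))$ avoids one of its four values. If $i$ is not adjacent to both $\lev(x)$ and $\lev(x')$, it avoids $(1,1)$. Otherwise, up to exchanging $x$ and $x'$, there are three cases. Recall that neither $x$ nor $x'$ is thin, and note that a thin $z$ gives $(0,0)$.
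\begin{itemize}
\item $x\prec x'$ are both on level $i-1$. Then $x'\prec z$ implies $x\prec z$, which excludes $(0,1)$.
\item $x\prec x'$ are both on level $i+1$. Then $z\prec x$ implies $z\prec x'$, which excludes $(1,0)$.
\item $\lev(x)=i-1$, $\lev(x')=i+1$ and $x\not\prec x'$. Then $x\prec z\prec x'$ is impossible, which excludes $(1,1)$.
\end{itemize}
Hence three matched pairs form a bundle, as $3^3\le32$. Six thin nodes also form a bundle, as their entries of $M$ are all zero. After forming as many such bundles as possible, we are left with at most two matched pairs and at most five thin nodes. These give at most two more bundles, since any set of at most five nodes is a bundle.
\end{proof}

\begin{lemma}\label{lem_patch}
For any assignment of identifiers, every exceptional node can be given a \emph{patch} of at most $n/300$ bits with the following property. Whether $u\prec v$ is decided in constant time from the identifiers, levels and patches (if any) of $u$ and $v$, together with $M(u,v)$ if they are on opposite sides.
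\end{lemma}

\begin{proof}
The \emph{default answer} for $(u,v)$ is yes if $\lev(v)\ge\lev(u)+2$, or if $\lev(v)=\lev(u)+1$ and $M(u,v)=1$. Otherwise it is no. It can be wrong only if $\{u,v\}$ is a defect or a link with a thin endpoint.

A thin node lists all pairs containing it for which the default answer is wrong. A matched node lists those of its wrong pairs that are defects. So every wrong pair is listed by at least one of its nodes. Each list involves at most $3\eps n$ other nodes, and takes at most $2c\sqrt{n(6\eps n+1)}\le n/300$ bits. We return the default answer, negated if at least one of the two nodes lists $(u,v)$.
\end{proof}

\subsection{Encoding}

We have to distribute $M$ while leaving room for the patches. The \emph{header} of a node holds its identifier and level, its role in the construction, its positions in the sets to which Lemma~\ref{lem_spread} is applied, its descriptors, and the offsets of the strings in its label. In both encodings below it consists of a bounded number of fixed-width fields. So it takes at most $r=c_0\ceil{\log n}$ bits, for an absolute integer constant $c_0$.

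\begin{lemma}\label{lem_first}
The matrix $M$, the patches and the headers can be stored in labels of length at most
\[
\frac n4-\frac{(a-b)^2}{4n}-\frac m{200}+\Oh(\log n).
\]
\end{lemma}

\begin{proof}
Let $A_1$ and $B_1$ be the exceptional nodes of $A$ and $B$, and let $A_0$ and $B_0$ be the other nodes. Name the sides so that $m_A=|A_1|\ge|B_1|$; then $m_A\ge m/2$. For $i,j\in\{0,1\}$, store $A_i\times B_j$ with share
\[
\varphi_{ij}=\frac an+\frac{j-i}{100}-\frac{m_A}{50b},
\]
using the bundles of $A_1$ when $i=1$. Since $m_A\le a$ and $a/(50b)\le0.021$, all shares lie in $[0.46,0.52]$.

Up to an additive constant, a node of $A_i$ stores at most
\[
\varphi_{i0}|B_0|+\varphi_{i1}|B_1|=\frac{ab}n-\frac{ib}{100}+\frac{|B_1|}{100}-\frac{m_A}{50}\le\frac{ab}n-\frac{ib}{100}-\frac{m_A}{100}
\]
bits. Likewise, a node of $B_j$ stores at most
\begin{align*}
(1-\varphi_{0j})|A_0|+\tfrac56(1-\varphi_{1j})|A_1|
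&=\frac{ab}n-\frac{ja}{100}+m_A\Bigl(\frac1{100}+\frac a{50b}-\frac{1-\varphi_{1j}}6\Bigr)\\
&\le\frac{ab}n-\frac{ja}{100}-\frac{m_A}{100}
\end{align*}
bits, because $0.01+0.021-0.08<-0.01$. Both $a/100$ and $b/100$ exceed $n/300$, so the terms $ib/100$ and $ja/100$ pay for the patches. Finally, $ab/n=n/4-(a-b)^2/(4n)$.
\end{proof}

This already gives labels of $n/4+\Oh(\log n)$ bits. Let $\rho=\floor{n/\ceil{\log n}^2}$. If $m\ge\rho$ or $|a-b|\ge\rho$, the bound of Lemma~\ref{lem_first} is at most $n/4$. In the remaining case, most nodes will do without a header.

\begin{lemma}\label{lem_second}
If $m<\rho$ and $|a-b|<\rho$, then the matrix $M$, the patches, the identifiers and the levels can be stored in labels of length $n/4+\Oh(1)$.
\end{lemma}

\begin{proof}
Fix an integer $c_1$ with $4c\,2^{-c_1/2}\le1/10$. The following parameters depend only on $n$:
\[
h=2(\floor{n/4}-\rho),\qquad s=n-2h,\qquad k=\floor{\log n}-c_1,\qquad\tau=\ceil{n/4}-k+18.
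\]
Note that $s\le4\rho+3$. Each side has at least $(n-\rho)/2\ge h+3\rho/2\ge h+m+2k$ nodes. So on each side we can choose $h$ \emph{core} nodes and $2k$ further nodes called \emph{anchors}, none of them exceptional. The remaining non-exceptional nodes are \emph{plain}. Anchors, plain nodes and exceptional nodes are \emph{outer}. Let $A$ have $p$ outer nodes and $B$ have $q$, so $p+q=s$. Only outer nodes receive headers.

\medskip\noindent\emph{Two outer nodes.}
Store the product of the outer nodes of $A$ and the outer nodes of $B$ with share $p/s$, without bundles. This costs every outer node at most $pq/s+1\le s/4+1$ bits.

\medskip\noindent\emph{An outer node and a core node.}
We describe the entries between the outer nodes of $A$ and the core $Q$ of $B$. The construction with the sides exchanged is identical. Every outer node will use at most $h/2-r+1$ bits here, including its patch.

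Split $Q$ into halves $Q^0,Q^1$ of size $h/2$, and name the anchors of $A$ as $z^i_j$, for $i\in\{0,1\}$ and $1\le j\le k$. Following~\cite{AKTZ}, sort the nodes $y\in Q^i$ lexicographically by $(M(z^i_1,y),\dots,M(z^i_k,y))$. Order $Q$ as $Q^0$ followed by $Q^1$. The row of $z^i_j$ restricted to $Q^i$ now has at most $2^j$ runs, and $z^i_j$ stores it by Lemma~\ref{lem_runs}. Put $w_j=\ceil{c\sqrt{n2^j}}+r$. Then
\[
\sum_{j=1}^kw_j\le4c\sqrt{n2^k}+k(r+1)\le n/10+\Oh(\log^2n)\le h/2.
\]
So $Q^{1-i}$ contains disjoint intervals $I^i_1,\dots,I^i_k$ with $|I^i_j|=w_j$. Each node $y\in I^i_j$ stores the bit $M(z^i_j,y)$. The anchor $z^i_j$ stores its other $h/2-w_j$ entries on $Q^{1-i}$ verbatim, and keeps $i$ and the endpoints of $I^i_j$ in its header. In total an anchor uses at most $h/2-r$ bits. Every node of $Q$ uses one bit, which is a dummy if the node lies in none of the intervals.

Let $A$ have $m'$ exceptional nodes. Store their product with $Q$ with share $0.45$, using bundles. Together with its patch, an exceptional node uses at most $0.45h+1+n/300\le h/2-r$ bits. A node of $Q$ uses at most $\frac56\cdot0.55m'+15\le m'/2+15$ bits.

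Let $A$ have $f$ plain nodes. Store their product with $Q$ with share $1/2-r/h$. A plain node uses at most $h/2-r+1$ bits. A node of $Q$ uses at most $f/2+fr/h+1\le f/2+2$ bits, since $f\le s=\Oh(n/\log^2n)$.

The three pieces given to a node of $Q$ form its payload. All these payloads have the same layout. As $m'+f=p-2k$, their length is at most $p/2-k+18$. Symmetrically, the payloads in the core of $A$ have a common length of at most $q/2-k+18$.

\medskip\noindent\emph{Two core nodes.}
Both payload lengths are smaller than $\tau$, and
\[
h+(p/2-k+18)+(q/2-k+18)=n/2-2k+36\le2\tau.
\]
So Lemma~\ref{lem_xor} stores the payloads and the entries between the two cores in tables of $\tau$ bits.

\medskip\noindent\emph{The labels.}
Using the orders fixed above, give identifiers $0,\dots,h-1$ to the core of $A$ and $h,\dots,2h-1$ to the core of $B$. The outer nodes get the remaining identifiers, and the patches are built for this assignment. The label of a core node consists of its identifier, its level and its table. Its length is
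\[
\ceil{\log n}+3+\tau\le\ceil{n/4}+c_1+22.
\]
The header of an outer node additionally records where the three payload pieces start in the core labels of the opposite side. The label of an outer node has length at most $r+(s/4+1)+(h/2-r+1)=n/4+2$.
\end{proof}

\subsection{Decoding}

\begin{lemma}\label{lem_decode}
For each of the encodings of Lemmas~\ref{lem_first} and~\ref{lem_second}, whether $u\prec v$ is decided in constant time from $n$ and the labels of $u$ and $v$.
\end{lemma}

\begin{proof}
Every label starts with the identifier and the level, and every node with a patch has a header that locates it. By Lemma~\ref{lem_patch}, it remains to find $M(u,v)$ when the levels have different parity. For Lemma~\ref{lem_first}, the headers tell us which product $A_i\times B_j$ contains the entry, and they supply everything that Lemma~\ref{lem_spread} needs.

For Lemma~\ref{lem_second}, compute $h$ and $\tau$ from $n$. A node is in a core if and only if its identifier is less than $2h$, and then its position in that core is the identifier modulo $h$. There are three cases.
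\begin{enumerate}
\item Both nodes are outer. We apply Lemma~\ref{lem_spread}, using the two headers.
\item Both nodes are in the cores. We apply Lemma~\ref{lem_xor}, which needs only the tables, the positions, $h$ and $\tau$.
\item One node $x$ is outer and the other node $y$ is in a core. The header of $x$ locates the payload pieces of $y$. If $x$ is plain or exceptional, we apply Lemma~\ref{lem_spread}, which needs from $y$ only its piece, position and level. If $x=z^i_j$, we use the position of $y$. For $y\in Q^i$ we query the compressed row of $x$. For $y\in I^i_j$ we read the single bit stored by $y$. Otherwise we read the verbatim part of the row of $x$, skipping over $I^i_j$.\qedhere
\end{enumerate}
\end{proof}

\section{Conclusions}

We can now combine Sections~\ref{sec_level} and~\ref{sec_label}.

\mainresult*

\begin{proof}
Lemma~\ref{lem_dag} lets us assume that the graph is a DAG. Fix $\eps$ as in Section~\ref{sec_label} and then $\eta$ as in Section~\ref{sec_level}. Let $n_0$ be a constant such that all the estimates above hold for $n\ge n_0$. If $n<n_0$, each node stores its identifier and its whole row of the reachability matrix, which is $\Oh(1)$ bits.

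Otherwise apply Theorem~\ref{th_level}. If it returns labels, they have at most $n/4$ bits. If it returns an $\eps$-leveling, use Lemma~\ref{lem_first} when $m\ge\rho$ or $|a-b|\ge\rho$, and Lemma~\ref{lem_second} in the remaining case. These labels have at most $n/4+\Oh(1)$ bits, and Lemma~\ref{lem_decode} decodes them in constant time. Two more bits in every label say which of the four encodings was used. Every step of the construction is deterministic and takes polynomial time.
\end{proof}

The theorem has consequences outside the distributed setting.

\begin{theorem}\label{th_cor}
The reachability relation of a directed graph on $\{1,\dots,n\}$, and in particular any poset on this set, can be stored in $n^2/4+\Oh(n)$ bits with constant query time. Moreover, some graph with $\Oh(2^{n/4})$ nodes contains every $n$-node comparability graph as an induced subgraph.
\end{theorem}

\begin{proof}
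Pad the labels to a common length $L=n/4+\Oh(1)$. For the first claim, concatenate them in the order of the nodes. Any word of any label can then be read in constant time. For the second, take all $L$-bit strings as nodes, and join two distinct strings if they label two comparable elements of some $n$-element poset. The decoder determines comparability from the two strings alone, so the labels of each poset induce its comparability graph.
\end{proof}

The first bound is optimal up to the constant in the $\Oh(n)$ term by~\cite{KR}. The second is optimal up to a constant factor, already for bipartite graphs~\cite{AKTZ}.

We have not optimised the additive constant in Theorem~\ref{th_main}, and the threshold $n_0$ makes it very large. For labels of equal length, the count of~\cite{KR} gives the lower bound $n/4+3/2-o(1)$. It would be interesting to know whether $(1+o(1))2^{n/4+3/2}$ different labels suffice, in analogy with~\cite{Alon}. Our decoder need not be transitive on labels taken from different graphs, so it does not yield a universal \emph{poset}. For that problem the best upper bound known to us is $2^{n/2+o(n)}$ elements~\cite{BGS}, improving on~\cite{BGN}.

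\end{document}
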